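\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\numberwithin{equation}{section}
\newcommand\PHI{\boldsymbol\Phi}
\newcommand\Erw{\mathbb E}
\newcommand\pr{\mathbb P}
\newcommand\tE{\widetilde{\mathbb E}}
\newcommand\tP{\widetilde{\mathbb P}}
\newcommand\dd{\,\mathrm d}
\newcommand\eps{\varepsilon}
\newcommand\Po{\mathrm{Po}}
\newcommand\BP{\mathrm{BP}}
\newcommand\one{\mathbf 1}
\newcommand\cK{\mathcal K}
\newcommand\cL{\mathcal L}
\newcommand\cA{\mathcal A}
\newcommand\cD{\mathcal D}
\newcommand\fB{\mathfrak B}
\newcommand\fS{\mathfrak S}
\newcommand\sP{\mathsf P}
\newcommand\sQ{\mathsf Q}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\begin{document}
\title{Real moments and large deviations of the random $2$-SAT partition function}
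\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the exponential growth rate of every real moment of the number of satisfying assignments of a random $2$-SAT formula, at all densities up to and including the satisfiability threshold. This yields a large deviation principle with a replica symmetric rate function. Above the threshold the same formula holds for all moments of order less than one. As a consequence we determine, at every density, the typical number of satisfying assignments of a random formula conditioned on being satisfiable.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background and motivation}
Let $\PHI$ be a $2$-SAT formula on $n$ variables with $\Po(dn/2)$ independent, uniformly random clauses, each on two distinct variables. Let $Z(\PHI)$ count its satisfying assignments. The satisfiability threshold lies at $d=2$ \cite{CR,Goerdt}. Confirming a prediction of Monasson and Zecchina \cite{MZ}, Achlioptas, Coja-Oghlan, Hahn-Klimroth, Lee, M\"uller, Penschuck and Zhou \cite{Source} proved that for $d<2$ the variable $n^{-1}\log Z(\PHI)$ converges in probability to an explicit number $\phi(d)$. A central limit theorem in the same range followed \cite{CLT}.

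These theorems leave two questions open. How likely is it that $n^{-1}\log Z(\PHI)$ takes a value other than $\phi(d)$? And how many solutions does a satisfiable formula have when $d\geq2$? Except at $d=2$, both questions concern exponentially rare formulas. Their local structure is no longer the Galton--Watson tree on which \cite{Source,CLT} rely, and it is not known in advance.

We approach both questions through the moments $\Erw[Z(\PHI)^\theta]$ of real order $\theta$. Throughout we use the convention
\[0^\theta=0\qquad\text{for all }\theta\in\mathbb R,\]
so that unsatisfiable formulas never contribute.

\subsection{The main result}
For a probability measure $\pi$ on $[0,1]$ let $D_+,D_-$ be independent, each a product of $\Po(d/2)$ independent samples from $\pi$. Let $\mu_1,\mu_2$ be two further independent samples. Call $\pi$ \emph{admissible} if
\[\frac d2\int_{(0,1)}a^\theta\dd\pi(a)\leq1.\]
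For admissible $\pi$ define a probability measure $\BP_{d,\theta}(\pi)$ by
\begin{equation}\label{eqBP}
\int f\dd\BP_{d,\theta}(\pi)=\frac{\Erw\big[(D_++D_-)^\theta f\big(D_+/(D_++D_-)\big)\big]}{\Erw[(D_++D_-)^\theta]}.
\end{equation}
Finally, set
\[\theta^*(d)=\infty\quad(d\leq2),\qquad\theta^*(d)=\max\Big\{1,\log_2\frac d{d-2}\Big\}\quad(d>2).\]

\begin{theorem}\label{ThmMoments}
For every $d>0$ and $\theta<\theta^*(d)$ the limit $\Lambda_d(\theta)=\lim_{n\to\infty}n^{-1}\log\Erw[Z(\PHI)^\theta]$ exists, and it is continuously differentiable in $\theta$. If $\theta\neq0$, then $\BP_{d,\theta}$ has exactly one admissible fixed point, and at this fixed point
\begin{equation}\label{eqMain}
\Lambda_d(\theta)=\log\Erw\big[(D_++D_-)^\theta\big]+\frac d2\Big(1-\Erw\big[(1-\mu_1\mu_2)^\theta\big]\Big).
\end{equation}
\end{theorem}

\subsection{Typical values and large deviations}
Write
\[\phi(d,\pi)=\Erw\log(D_++D_-)-\frac d2\Erw\log(1-\mu_1\mu_2).\]
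For $d<2$ the limit found in \cite{Source} is $\phi(d)=\phi(d,\pi_d)$, where $\pi_d=\lim_{\ell}\BP_{d,0}^\ell(\delta_{1/2})$. We extend $\phi$ to all densities. Put $\phi(2)=\lim_{d\uparrow2}\phi(d)$; the existence of this limit is part of the next theorem. For $d>2$ let $\gamma>0$ be the unique solution of $d=4\gamma+2\gamma/(e^\gamma-1)$, and put
\begin{equation}\label{eqDual}
d_*=\frac{2\gamma}{e^\gamma-1}<2,\qquad\phi(d)=\frac{d_*}d\,\phi(d_*).
\end{equation}

\begin{theorem}\label{ThmLLN}
For every $d>0$ we have $\Lambda_d'(0)=\phi(d)$. Hence, for every $\eps>0$,
\[\pr\big[\,|n^{-1}\log Z(\PHI)-\phi(d)|>\eps\ \big|\ Z(\PHI)>0\big]\leq\exp(-\Omega(n)).\]
\end{theorem}

Thus, on the exponential scale, a satisfiable formula above the threshold has as many solutions as a subcritical formula of density $d_*$ on $nd_*/d$ variables. To describe the exact rate of decay let
\[I_d(s)=\sup_{\theta<\theta^*(d)}\{\theta s-\Lambda_d(\theta)+\Lambda_d(0)\},\qquad s^*(d)=\sup_{\theta<\theta^*(d)}\Lambda_d'(\theta).\]

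\begin{corollary}\label{CorLD}
For every $d>0$,
\begin{align*}
\lim_{n\to\infty}n^{-1}\log\pr[Z(\PHI)\leq e^{sn}\mid Z(\PHI)>0]&=-I_d(s)<0&&(0<s<\phi(d)),\\
\lim_{n\to\infty}n^{-1}\log\pr[Z(\PHI)\geq e^{sn}\mid Z(\PHI)>0]&=-I_d(s)<0&&(\phi(d)<s<s^*(d)).
\end{align*}
If $d\leq2$, then $\Lambda_d(0)=0$ and $s^*(d)=\log2$, and given $Z(\PHI)>0$ the variable $n^{-1}\log Z(\PHI)$ satisfies the full large deviation principle with speed $n$ and rate function $I_d$.
\end{corollary}

The part of the picture that we do not determine is the far upper tail $s\geq s^*(d)$ for $d>2$.

\subsection{Preliminaries and notation}
For $a\in[0,1]$ we always write $b=1-a$. A measure is \emph{symmetric} if it is invariant under $a\mapsto b$. We abbreviate $\int f\dd\lambda$ to $\lambda(f)$. When a finite measure $\lambda$ on $(0,1)$ is under discussion, $D_+,D_-$ denote the products of the points of two independent Poisson processes of intensity $\lambda$. Thus $\Erw D_+^z=\exp\lambda(a^z-1)$. If $\Pi_s$ is a Poisson process of intensity $(1-s)\nu+s\nu'$, then for integrable functionals $G$,
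\begin{equation}\label{eqPoisson}
\frac{\mathrm d}{\mathrm ds}\Erw G(\Pi_s)=\int\Erw[G(\Pi_s+\delta_r)-G(\Pi_s)]\dd(\nu'-\nu)(r).
\end{equation}
We use two earlier results on random $2$-SAT, and only at $\theta=0$.

\begin{fact}\label{FactSource}
Let $d<2$.
\begin{enumerate}
\item[(i)] $\pi_d$ is the only symmetric fixed point $\pi$ of $\BP_{d,0}$ on $(0,1)$ with $\pi(\log^2a)<\infty$ \cite[Lemma 4.3]{Source}.
\item[(ii)] $\phi(d)\leq\phi(d,\pi)$ for every symmetric $\pi$ on $(0,1)$ for which both expectations in $\phi(d,\pi)$ are finite \cite[Theorem 1.1 and (3.2)]{Source}. This is the interpolation bound of \cite{FL,PT}.
\end{enumerate}
\end{fact}

Formulas may contain unit clauses, and $\Phi\pm l$ is obtained by adding or removing one copy of the unit clause $l$. We write $\mu_\Phi$, or just $\mu$, for the uniform distribution on the solutions of $\Phi$. A clause $l\vee l'$ yields the implications $\neg l\to l'$ and $\neg l'\to l$, and \emph{reachability} refers to chains of implications of length zero or more. The \emph{cluster} $C(\Phi,x)$ of a literal $x$ is the set of literals that are reachable from $x$ but from no unit clause.

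\begin{fact}\label{FactCluster}
Suppose that $\neg x$ is reachable neither from $x$ nor from a unit clause. Then setting all literals of $C(\Phi,x)$ to true turns every solution of $\Phi$ into a solution of $\Phi+x$. In particular, for finite $\Phi$, if $\mu_\Phi(x)>0$ then $\mu_\Phi(x)\geq2^{-|C(\Phi,x)|}$.
\end{fact}
\begin{proof}
The set of literals reachable from $x$ is closed under implication. By contraposition it contains neither a complementary pair nor the negation of a unit clause. So making all of its members true violates no clause. Those outside $C(\Phi,x)$ are true already.
\end{proof}

\section{Overview}

We add unit clauses at a rate $h$ and study the moment as a function of $h$. For large $h$ it is easy to compute. Its derivative in $h$ is governed by a fixed point equation, and we integrate down to $h=0$. From now on $c=d/2$ and
\[\cD=\{(c,\theta,h):c>0,\ \theta<\theta^*(2c),\ h\geq0\}.\]
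If $(c,\theta,h)\in\cD$ and $\theta>1$, then $c(1-2^{-\theta})<1$, and in particular $c<2$.

\subsection{Step 1: the fixed point equation}
A nonzero finite measure $\lambda$ on $(0,1)$ with $m=\lambda(1)$ and $v=\lambda(a^\theta)\leq1$ is a \emph{soft fixed point} if for all $f\geq0$,
\begin{equation}\label{eqSoft}
\lambda(f)=ve^{m-v}\,\Erw\Big[(D_++D_-)^\theta f\Big(\frac{D_+}{D_++D_-}\Big)\Big].
\end{equation}
Such a measure is symmetric. The choice $f=a^\theta$ shows that $ve^{m-v}$ is the only possible constant in \eqref{eqSoft}, and the choice $f=1$ gives
\begin{equation}\label{eqN}
N:=\Erw(D_++D_-)^\theta=(m/v)e^{v-m}.
\end{equation}
A \emph{solution at $(c,\theta,h)$} is a pair $(\lambda,\gamma)$ consisting of a soft fixed point and a number $\gamma\geq0$ such that
\begin{equation}\label{eqHard}
c=m+2\gamma,\qquad\gamma=v(e^{h+\gamma}-1).
\end{equation}
We write $u=v+\gamma$.

To explain this definition, modify \eqref{eqBP} by setting each of $D_\pm$ to zero independently with probability $1-e^{-h}$. Any fixed point $\pi$ is symmetric, so we can write $c\pi=\lambda+\gamma(\delta_0+\delta_1)$. Each product is then nonzero with probability $e^{-h-\gamma}$. The fixed point equation restricted to $(0,1)$ is \eqref{eqSoft}, and at the atom $1$ it is the second equation of \eqref{eqHard}. Hence solutions correspond exactly to admissible fixed points of the modified operator, and $u=c\pi(a^\theta)$.

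Define
\begin{align*}
\fB_\theta(\lambda)&=m\log\Erw(D_++D_-)^\theta+m^2-\iint(1-aa')^\theta\dd\lambda(a)\dd\lambda(a'),\\
\fS_\theta(\lambda)&=m\,\frac{\Erw[(D_++D_-)^\theta\log(D_++D_-)]}{\Erw(D_++D_-)^\theta}-\iint(1-aa')^\theta\log(1-aa')\dd\lambda(a)\dd\lambda(a').
\end{align*}

\begin{proposition}\label{PropFix}
Let $(c,\theta,h)\in\cD$.
\begin{enumerate}
\item[(i)] If $\theta\neq0$, there is at most one solution. If $\theta=0$, then $m=v$ and $\gamma$ are uniquely determined, and $\lambda=v\pi_{2v}$ unless $(c,h)=(1,0)$.
\item[(ii)] Any sequence of solutions at points of $\cD$ tending to $(c,\theta,h)$ has a subsequence that converges weakly to a solution at $(c,\theta,h)$. Along it $m,v,\gamma,\fB,\fS$ converge to their values at the limit, which are finite.
\end{enumerate}
\end{proposition}

\subsection{Step 2: the cavity equations}
Let $p=p_n$ satisfy $2np\to c$. Let $\PHI^h$ contain each of the $2n(n-1)$ unordered $2$-clauses $\Po(p)$ times and each of the $2n$ unit clauses $\Po(h)$ times, all independently. The choice $p=d/(4(n-1))$, $h=0$ gives $\PHI$. Put
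\[g_n(h)=n^{-1}\log\Erw[Z(\PHI^h)^\theta].\]
These functions are locally bounded uniformly in $n$; for the lower bound consider the empty formula. Moreover, $\exp(n(g_n(h)+2h))$ is a power series in $h$ with non-negative coefficients, so $g_n(h)+2h$ is convex in $\log h$. Hence every subsequence has a further subsequence that converges locally uniformly on $(0,\infty)$ to a locally Lipschitz function $g$.

\begin{proposition}\label{PropCavity}
Let $(c,\theta,h)\in\cD$ with $\theta\neq0$ and $h>0$. If a subsequential limit $g$ is differentiable at $h$, then a solution at $(c,\theta,h)$ exists and $g'(h)=2(u/c-1)$.
\end{proposition}

Together with Proposition~\ref{PropFix}(ii), this shows that solutions exist everywhere on $\cD$.

\subsection{Step 3: the Bethe functional}
Define $\Xi=\Xi(c,\theta,h)$ in terms of a solution by
\begin{equation}\label{eqXi}
c\,\Xi=\fB_\theta(\lambda)-m\log m+c\log c+\gamma^2-2\gamma\log v-2c(\gamma+h).
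\end{equation}
Since $\fB_0=0$, Proposition~\ref{PropFix} shows that $\Xi$ is well defined and continuous on $\cD$.

\begin{proposition}\label{PropBethe}
At all points of $\cD$ with $\theta\notin\mathbb Z$ and $h>0$ we have $\partial_h\Xi=2(u/c-1)$ and $\partial_\theta\Xi=\fS_\theta(\lambda)/c$. Moreover, $\Xi+h\to\log2-c/4$ as $h\to\infty$.
\end{proposition}

\subsection{Step 4: removing the unit clauses}

\begin{proposition}\label{PropLimit}
For all $(c,\theta,h)\in\cD$, including $h=0$, we have $g_n(h)\to\Xi(c,\theta,h)$.
\end{proposition}

\begin{proof}[Proof of Theorems \ref{ThmMoments} and \ref{ThmLLN}]
Proposition~\ref{PropLimit} gives $\Lambda_d(\theta)=\Xi(c,\theta,0)$, and Steps 1 and 2 give existence and uniqueness of the fixed point. For $c\pi=\lambda+\gamma(\delta_0+\delta_1)$ the first expectation in \eqref{eqMain} equals $e^{-2\gamma}Nc/m$, while
\[c^2\big(1-\Erw(1-\mu_1\mu_2)^\theta\big)=(m+\gamma)^2-2\gamma v-\iint(1-aa')^\theta\dd\lambda\dd\lambda.\]
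By \eqref{eqN} and \eqref{eqHard}, the right side of \eqref{eqMain} therefore equals $\Xi(c,\theta,0)$.

As a limit of the $g_n$, the function $\Xi$ is convex in $\theta$ with slopes in $[0,\log2]$. Integrate $\partial_\theta\Xi=\fS_\theta(\lambda)/c$ over $\theta$ and let $h\to0$. By dominated convergence and Proposition~\ref{PropFix}, we obtain $\Lambda_d'(\theta)=\fS_\theta(\lambda)/c$ whenever $(d,\theta)\neq(2,0)$. At $\theta=h=0$, equations \eqref{eqHard} give $v=c$, $\gamma=0$ for $c\leq1$, and $2v=d_*$ for $c>1$. Thus $\Lambda_d(0)=0$ for $d\leq2$, and $\Lambda_d'(0)=(v/c)\phi(2v)=\phi(d)$ for $d\neq2$.

It remains to treat $d=2$. Letting $\theta\uparrow0$ in Proposition~\ref{PropFix}(ii), we find a symmetric $\pi$ with $\Lambda_2'(0-)=\phi(2,\pi)$. Dominated convergence and Fact~\ref{FactSource}(ii) give $\phi(2,\pi)=\lim_{d\uparrow2}\phi(d,\pi)\geq\limsup_{d\uparrow2}\phi(d)$. On the other hand, adding clauses decreases $Z$, so $\Lambda_2(\theta)\leq\Lambda_d(\theta)$ for $\theta>0$ and $d<2$. Hence $\Lambda_2'(0+)\leq\liminf_{d\uparrow2}\phi(d)$. By convexity all these quantities coincide.

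A differentiable convex function is continuously differentiable. Finally, the exponential bound follows from Markov's inequality applied to $Z(\PHI)^\theta$ for small positive and negative $\theta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorLD}]
With probability $e^{-O(n)}$ the formula consists of a cycle of implications through all the variables together with the clause $x_1\vee x_2$, in which case $Z=1$. Hence $\Lambda_d'(\theta)\to0$ as $\theta\to-\infty$. Similarly, the empty formula shows that $s^*(d)=\log2$ for $d\leq2$. So each $s\in(0,s^*(d))$ equals $\Lambda_d'(\theta)$ for some $\theta$. Markov's inequality gives the upper bounds. Under the law tilted by $Z^\theta$, differentiability implies that $n^{-1}\log Z\to s$ in probability. Undoing the tilt and using the continuity of $I_d$ on $(0,s^*(d))$ gives the lower bounds. The last assertion is the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ}.
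\end{proof}

\section{Discussion}

The closest earlier results are the law of large numbers of \cite{Source} and the central limit theorem of Chatterjee, Coja-Oghlan, M\"uller, Riddlesden, Rolvien, Zakharov and Zhu \cite{CLT}, both for $d<2$. The former has been extended to $k$-SAT below the Gibbs uniqueness threshold \cite{kSAT}. At positive temperature the typical free energy is now known to obey the M\'ezard--Parisi formula \cite{OpenAI,Panchenko}. These results do not give the probabilities of exponentially rare events. Ravelomanana \cite{Rav} describes the satisfiability probability and the backbone inside the critical window. For us the satisfiability probability enters only as the normalisation $\Lambda_d(0)$.

Expressions of the form \eqref{eqMain} are what the replica method predicts at a nonzero number of replicas. We refer to Rivoire \cite{Rivoire} for the cavity version, and to Altarelli, Monasson and Zamponi \cite{AMZ} for a replica study of satisfiable formulas. For fully connected spin glasses, fractional moments were computed by Talagrand \cite{Talagrand}; see also \cite{CGKLM}.

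Several ingredients of our proof have predecessors. Fact~\ref{FactCluster} is the unit clause argument of \cite[Section 6]{Source}, and our treatment of $\theta<0$ is a weighted version of the $W_1$-contraction of \cite[Section 5]{Source}. For $0<\theta\leq1$ we use an entropy identity instead, in the spirit of the non-reconstruction bound of Formentin and K\"ulske \cite{FK}. The idea of comparing two fixed points as binary experiments comes from Yu and Polyanskiy \cite{YP}. What makes the tilted measures tractable here is that the clusters of distinct unit clauses are disjoint. This forces $v<1$ at every density, and $v$ turns out to be the contraction factor.

The restriction $\theta<\theta^*(d)$ stems from the comparison of fixed points in Lemma~\ref{LemCompare}. We expect \eqref{eqMain} to hold for all $\theta$ when $d>2$ as well, but we have not proved this.

\section{Proof of Proposition \ref{PropFix}}

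Symmetry gives $2v=\lambda(a^\theta+b^\theta)$. Hence every solution satisfies
\begin{equation}\label{eqApriori}
m\leq2v\quad(\theta\leq1),\qquad\qquad2^{-\theta}m\leq v\leq m/2\ \text{ and }\ u\leq c/2<1\quad(\theta>1).
\end{equation}
In either case $m\leq2$.

\subsection{Comparing two fixed points}
Let $\cK$ be the set of continuous, concave functions $F:[0,\infty)^2\to\mathbb R$ that are homogeneous of degree one and vanish on both axes. A nonzero $F\in\cK$ is positive off the axes. For a soft fixed point with exponent $\theta\neq0$ put
\[\lambda[F]=\int F(a^\theta,b^\theta)\dd\lambda,\qquad\rho[F]=\lambda[F]/v.\]
The values at $F(A,B)=\min(A,tB)$, $t>0$, determine $\lambda$. Primed quantities refer to a second solution and are formed with its own exponent $\theta'$.

\begin{lemma}\label{LemCompare}
Consider solutions at $(c,\theta,h),(c,\theta',h')\in\cD$ with $v\leq v'$.
\begin{enumerate}
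\item[(a)] Let $\theta=\theta'\neq0$. If $v=v'$, then $\lambda=\lambda'$. If $v<v'$, then $m<m'$. If $\theta\leq1$, then $m'-m\leq2(v'-v)$.
\item[(b)] Let $\theta,\theta'$ range over a compact interval in $(-\infty,\theta^*(2c))\setminus\{0,1\}$, let $v,v'$ range over a compact subset of $(0,1)$, and put $\delta=|\theta-\theta'|$. Then $m'-m\geq-O(\delta)$. If $\theta<1$, then $m'-m\leq2(v'-v)+O(\delta)$. Uniformly over nonzero $F\in\cK$,
\[\log(\lambda'[F]/\lambda[F])=O(\delta+|v'-v|+|m'-m|).\]
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a nonzero $F\in\cK$. Let $\nu,\nu'$ be the images of $\lambda,\lambda'$ under $a\mapsto a^\theta$ and $a\mapsto a^{\theta'}$. Let $X_\pm$ be the products of the points of two independent Poisson processes of intensity $(1-s)\nu+s\nu'$. By \eqref{eqSoft}, the ratio $\Erw F(X_+,X_-)/\Erw X_+$ equals $\rho[F]$ at $s=0$ and $\rho'[F]$ at $s=1$. Differentiating its logarithm by \eqref{eqPoisson}, we obtain
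\begin{equation}\label{eqInterp}
\log\frac{\rho'[F]}{\rho[F]}=\int\psi(r,1)\dd(\nu-\nu')(r),
\end{equation}
where
\[\psi(A,L)=A+L-\int_0^1\frac{\Erw[F(AX_+,LX_-)+F(LX_+,AX_-)]}{\Erw F(X_+,X_-)}\dd s.\]
The function $\psi$ is convex, symmetric and homogeneous, with $\psi(1,1)=0$ and $\psi(1,0)=1$. Hence it is non-negative and $1$-Lipschitz in each variable. As a function of $L$ it is non-increasing on $[0,A]$ and non-decreasing on $[A,\infty)$.

Now let $L=L(A,B)=(A^{1/\theta}+B^{1/\theta})^\theta$ and $G(A,B)=\psi(A,L(A,B))$. We have $L(a^\theta,b^\theta)=1$. Moreover, $\partial_\theta\log L$ is a binary entropy, so it lies in $[0,\log2]$. With $\eps=m'(2^{|\theta-\theta'|}-1)$, \eqref{eqInterp} therefore yields
\begin{equation}\label{eqInterp2}
\Big|\log\frac{\rho'[F]}{\rho[F]}-\lambda[G]+\lambda'[G]\Big|\leq\eps,\qquad\lambda[L]=m,\qquad|\lambda'[L]-m'|\leq\eps.
\end{equation}

\emph{Case 1: $\theta\leq1$.} If $\theta>0$, then $L$ is convex and $L\geq A$. So $G$ is convex, with $G(1,0)=0$ and $G(0,1)=1$, and $F^*=B-G\in\cK$. If $\theta<0$, then $L\in\cK$ and $L\leq A$. So $G$ is again convex, now with $G(1,0)=1$ and $G(0,1)=0$, and $F^*=A-G\in\cK$. In both cases $y=\rho[F^*]\in[0,1]$.

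Let $q=\min\{1,\inf_F\rho'[F]/\rho[F]\}$. Then
\[\lambda'[G]-\lambda[G]\leq v'(1-qy)-v(1-y)\leq\max\{v'-v,\ v'(1-q)\}.\]
Thus $-\log q\leq\max\{v'-v,v'(1-q)\}+\eps$. Since $-\log q>1-q$ for $q<1$, it follows that $-\log q\leq(v'-v)_++E$. Here $E=\eps/(1-\max\{v,v'\})$, read as zero if $\eps=0$. The same argument applies with the two solutions interchanged. Consequently,
\begin{equation}\label{eqSandwich}
e^{v-v'-E}\rho[F]\leq\rho'[F]\leq e^E\rho[F]\qquad(F\in\cK).
\end{equation}
We also have $ve^{-v}\leq v'e^{-v'}$, strictly if $v<v'$. For $\theta<0$ write $m=v\rho[L]$, where $0<\rho[L]\leq1$. For $\theta>0$ write $m=v(2-\rho[A+B-L])$, where $A+B-L\in\cK$ and $\rho[A+B-L]\leq1$. The same expressions give $m'$ up to an error of $\eps$. All assertions now follow from \eqref{eqSandwich}.

\emph{Case 2: $\theta>1$.} Here $L$ is concave. The function $(A,\ell)\mapsto\ell-A-\psi(A,\ell)$ is concave and non-decreasing in $\ell$, so $F^*=L-A-G\in\cK$. By \eqref{eqApriori}, $\lambda[F^*]\leq m-v\leq\tau$ and $\lambda'[F^*]\leq\tau+\eps$, where $\tau=c(1-2^{-\max\{\theta,\theta'\}})<1$. Now \eqref{eqInterp2} reads
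\[\log\frac{\lambda'[F]}{\lambda[F]}=\kappa+\lambda'[F^*]-\lambda[F^*]+O(\eps),\qquad\kappa=\log\frac{v'}v+(v'-v)-(m'-m).\]
So the numbers $t_\pm=\sup_F(\pm\log(\lambda'[F]/\lambda[F]))_+$ are finite, and
\begin{equation}\label{eqTau}
t_\pm\leq(\pm\kappa)_++\tau t_\pm+O(\eps).
\end{equation}
This proves the last claim of (b). If $\kappa<0$, then $m'-m>v'-v$. If $\kappa\geq0$, then $t_-=O(\eps)$, and the identity $m=2v+\lambda[L-A-B]$ with $L-A-B\in\cK$ gives $m'-m\geq2(v'-v)-O(\eps)$. This proves the claims about $m'-m$. Finally, if $\theta=\theta'$ and $v=v'$, then $m=m'$ by symmetry. Hence $\kappa=0$, and \eqref{eqTau} gives $\lambda=\lambda'$.
\end{proof}

\subsection{A tail bound near $\theta=0$}

\begin{lemma}\label{LemTail}
Uniformly over soft fixed points with $|\theta|\leq1$ and over $1\leq t\leq1/|\theta|$,
\[\lambda\big((1+a^\theta)\one\{a<e^{-t}\}\big)=O(1/t),\qquad\Erw\big[(1+D_+^\theta)\one\{D_+<e^{-t}\}\big]=O(t^{-3/4}).\]
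If $\theta=0$ and $v<1$, then $\lambda(\log^2a)<\infty$.
\end{lemma}
\begin{proof}
Let $z=\theta/2+iy$ and $J=\lambda(|1-a^z|^2)=m+v-2\operatorname{Re}\lambda(a^z)$. Equation \eqref{eqSoft} gives $\lambda(a^zb^{\bar z})=ve^{-J}$. Since $|\log a|\leq b/\sqrt a$, we have $|1-a^z|\leq|z|b/a$. Therefore
\begin{equation}\label{eqFourier}
J-v(1-e^{-J})=\operatorname{Re}\lambda\big((1-a^z)(1-b^{\bar z})\big)\leq2|z|^2.
\end{equation}
As $v\leq1$, this implies $J=O(|z|)$ for $|z|\leq3$. If $a<e^{-t}$, the average of $|1-a^z|^2$ over $y\in[0,2/t]$ is at least $1+a^\theta-a^{\theta/2}\geq(1+a^\theta)/2$. This proves the first bound.

The variable $-\log D_+$ is a compound Poisson sum. It remains one, with intensity $a^\theta\lambda$, after tilting by $D_+^\theta$. Treat the summands above $t$ by a union bound and the others by Markov's inequality. This gives the bound $O((1+\log t)/t)$, which implies the second claim.

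If $\theta=0$, then \eqref{eqFourier} gives $(1-v)J\leq2y^2$. Let $y\to0$ and apply Fatou's lemma.
\end{proof}

\subsection{Uniqueness}
If $h+\gamma>0$, then \eqref{eqHard} expresses $u,v$ as functions of $\gamma$ and $h$, with
\begin{equation}\label{eqUV}
u=\frac\gamma{1-e^{-h-\gamma}},\qquad\frac{\partial u}{\partial\gamma}>0,\qquad v=\frac\gamma{e^{h+\gamma}-1}<1,\qquad\frac{\partial v}{\partial\gamma}=\frac{1-u}{e^{h+\gamma}-1}.
\end{equation}
Suppose that two solutions at the same point have $\gamma<\gamma'$, so that $m-m'=2(\gamma'-\gamma)>0$. Then $u<u'$; in the case $h=\gamma=0$ this holds because $u\leq1<u'$. The statements about $m$ in Lemma~\ref{LemCompare}(a) hold trivially for $\theta=0$, where $m=v$. They force $v>v'$. If $\theta\leq1$, they also give $m-m'\leq2(v-v')$, that is, $u'\leq u$, a contradiction. If $\theta>1$, then $u'<1$, and \eqref{eqUV} gives $v<v'$, again a contradiction.

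Thus $\gamma$ and $m$ are unique. Hence so is $v$, and so is $\lambda$ if $\theta\neq0$. If $\theta=0$ and $(c,h)\neq(1,0)$, then $v<1$, and Lemma~\ref{LemTail} and Fact~\ref{FactSource}(i) identify $\lambda$. This proves (i).

\subsection{Compactness}\label{SecCompact}
Pass to a subsequence along which $\lambda_j\to\lambda$ weakly on $[0,1]$ and $(m_j,v_j,\gamma_j)\to(m,v,\gamma)$. Then \eqref{eqHard} holds in the limit. We have $v>0$, since otherwise $m=\gamma=0$. We have $m>0$ by \eqref{eqN}, because $N\geq2^\theta e^{-2m}$ for every soft fixed point.

If $\theta>0$, then all integrands in $\fB$ and $\fS$, and in \eqref{eqSoft} for continuous $f$, extend continuously to the boundary. So everything passes to the limit. The limiting equation shows that $r=\lambda(\{0\})=\lambda(\{1\})$ satisfies $r=v(1-e^{-r})$. As $v\leq1$, we get $r=0$.

Let $\theta\leq0$. Then $\lambda$ has no atoms at $0,1$, by the bound $v_j\leq1$ if $\theta<0$ and by Lemma~\ref{LemTail} if $\theta=0$. By symmetry, the relevant integrands are dominated by $W^{\theta_j}(1+|\log W|)$, where $W=D_++D_-$ or $W=1-bb'$. In both cases $\max(X,Y)\leq W\leq2\max(X,Y)$, with $(X,Y)=(D_+,D_-)$ or $(a,a')$. We claim that these integrands are uniformly integrable. For $\theta<0$ this follows from $W^{2\theta_j}\leq X^{\theta_j}Y^{\theta_j}$. For $\theta=0$ put $\xi=-\log\max(X,Y)$. Then
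\[W^{\theta_j}(1+|\log W|)=O\big((1+X^{\theta_j})(1+Y^{\theta_j})(1+\min\{\xi,1/|\theta_j|\})\big).\]
By Lemma~\ref{LemTail} and independence, the region $\xi>t$ contributes $O(t^{-1/2})$ once $|\theta_j|\leq1/t$. This proves the claim.

Hence $\fB$ and $\fS$ converge, and \eqref{eqSoft} holds in the limit with the constant $ve^{m-v}$. By Fatou's lemma $v_\infty=\lambda(a^\theta)\leq v$, and the choice $f=a^\theta$ gives $v_\infty e^{-v_\infty}=ve^{-v}$. So $v_\infty=v$, which completes the proof of (ii).\qed

\section{Proof of Proposition \ref{PropCavity}}

\subsection{Outline}
We work along the given subsequence and write $\Phi=\PHI^h$. Let $\tP$ be its law tilted by $Z(\Phi)^\theta$, let $K$ be the number of unit clauses, and put $w=1+g'(h)/2$. We have
\[n^{-1}\log\tE e^{tK}\to g(he^t)-g(h)+2h(e^t-1),\]
and the limit is differentiable at $t=0$. Hence $K/n\to2hw$ in every $L^j(\tP)$. For independent uniform literals $l_1,\dots,l_j$, Poisson size-biasing gives
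\begin{equation}\label{eqStable}
\tE\big[\mu(l_1\wedge\dots\wedge l_j)^\theta\big]=\frac{\tE[K(K-1)\cdots(K-j+1)]}{(2hn)^j}\to w^j.
\end{equation}
In particular $w>0$, because $\mu(l)+\mu(\neg l)=1$. Our task is to find a solution with $u=cw$.

For $\theta\leq1$ we construct a local limit of $\tP$ and show that the marginal of the root is a function of the limiting tree. The case $\theta>1$ is treated separately in Section~\ref{SecLarge}.

\subsection{The local limit}
Assume $\theta\leq1$. Let $P_n$ be the law of $(\Phi,x,\sigma)$, where $\Phi$ has law $\tP$, the literal $x$ is uniform, and $\sigma$ is a uniform solution of $\Phi$. Put $a=\mu_\Phi(x)$, and let $T$ be the component of $x$, rooted at $x$. Let $\bar T$ be the same formula rooted at $\neg x$. A literal $l$ is a \emph{positive child} of the root if $\neg x\vee l$ is a clause, and a \emph{negative child} if $x\vee l$ is a clause. We equip rooted formulas with the local topology. Let $\hat M_n$ be the conditional law of $(T,\sigma)$ given $(\Phi,\sigma)$, and let $M_n$ be its $T$-marginal.

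\begin{lemma}\label{LemLocal}
Along a subsequence, $(\hat M_n,M_n,T,\sigma,a)$ converges in distribution to some $(\hat M,M,T,\sigma,a)$. For almost every $M$, the conditional law $P$ given $M$ has the following properties.
\begin{enumerate}
\item[L1] The law of $(T,\sigma,a)$ equals that of $(\bar T,\sigma,b)$. Given $(T,a)$, the root is true with probability $a$, and on every finite set of variables $\sigma$ is uniform among the solutions that agree with it elsewhere.
\item[L2] $\mathrm dQ=w^{-1}a^{\theta-1}\one\{\sigma\models x\}\dd P$ defines a probability measure.
\item[L3] Under $Q$ the root carries $\Po(h)$ unit clauses $x$ and no unit clause $\neg x$. Independently of this, the formulas hanging from its positive and negative children are disjoint and form independent Poisson processes of intensities $cwQ$ and $cP$. If we include the assignments, the same holds given $\hat M$, with random intensities that average to $cwQ$ and $cP$ and whose $T$-marginals depend only on $M$.
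\item[L4] $T$ is a tree $P$-almost surely, and $C=C(T,x)$ satisfies $\Erw_Q|C|<\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
For all $\eps,R>0$ there is $\delta>0$ such that, in the untilted model, some set of $\delta n$ variables meets more than $\eps n$ clauses with probability at most $e^{-Rn}$. This follows from a union bound and the Poisson tail. The density of $\tP$ is at most $e^{O(n)}$, so the degrees are uniformly integrable under $\tP$. This gives tightness. It also shows that altering the clauses at one variable does not affect the limit of $\hat M_n$. Property L1 is inherited from finite $n$, since $M_n$ and $a$ do not depend on $\sigma$.

Let $Q_n$ be the probability measure proportional to $a^{\theta-1}\one\{\sigma\models x\}P_n$. Under $Q_n$ the pair $(\Phi,x)$ is tilted by $Z(\Phi+x)^\theta$, and $\sigma$ is a uniform solution of $\Phi+x$. Poisson size-biasing gives
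\begin{equation}\label{eqPalm}
\Erw_{Q_n}G(\Phi,x,\sigma)=\frac1{\tE K}\,\tE\sum_{\text{unit clauses }l\text{ of }\Phi}G(\Phi-l,l,\sigma).
\end{equation}
The clusters $C(\Phi-l,l)$ of the $K$ unit clauses are pairwise disjoint. Hence $\Erw_{Q_n}|C(\Phi,x)|\leq2n/\tE K=O(1)$. By Fact~\ref{FactCluster}, $\log a$ is tight under $Q_n$. So $Q_n$ converges to the measure with the density stated in L2. Since $K$ is concentrated, \eqref{eqPalm} shows that $\hat M$ has the same law under both limits. Thus L2 holds conditionally on $M$.

Disjointness persists if reachability is limited to $r$ steps, and the sets so obtained are local functions. Letting $n\to\infty$ and then $r\to\infty$, we get $\Erw_Q|C|<\infty$ from Fatou's lemma.

By \eqref{eqPalm}, the $Q$-law $\hat M'$ of $(T,\sigma)$ given $\hat M$ is the limiting empirical law of the neighbourhood of a unit clause, with that clause removed. Its $T$-marginal is a function of $M$.

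To prove L3, note that $Z(\Phi+x)=0$ if $\Phi$ contains the unit clause $\neg x$. Otherwise $Z(\Phi+x)=Z(\Psi)$, where $\Psi$ arises by deleting the variable of $x$ and making each positive child a unit clause. So the tilt depends only on $\Psi$. Consequently, under $Q_n$ and given $(\Psi,\sigma)$, the following happen independently.
\begin{itemize}
\item Each unit clause of $\Psi$ stems from a positive child with probability $p/(h+p)$.
\item Each literal of $\Psi$ is a negative child $\Po(p)$ times.
\item The unit clause $x$ occurs $\Po(h)$ times.
\end{itemize}
The conditional mean numbers of positive and negative children tend to $cw$ and $c$. By tightness the children are far apart in $\Psi$. So in the limit they give Poisson processes of intensities $cw\hat M'$ and $c\hat M$, which proves L3.

Finally, $a^\theta+b^\theta\geq1$. Writing $\bar Q$ for the $Q$-law of $\bar T$, we obtain
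\begin{equation}\label{eqDom}
P\leq w(Q+\bar Q)\qquad\text{as laws of }T.
\end{equation}
Hence, also under $P$, the root separates its children, and the formulas hanging from them have laws absolutely continuous with respect to $P$. By induction on the depth, $T$ is a tree.
\end{proof}

\subsection{Free trees}
Fix $M$. Call the root \emph{forced true} if $x$ is reachable from a unit clause of $T$, \emph{forced false} if $\neg x$ is, and \emph{free} otherwise. For a child these terms refer to its own subtree. Let $\sP$ and $\sQ$ be the restrictions of $cP$ and $cwQ$ to the event that the root is free. Let $m$ and $v$ be their total masses, and put $\gamma=cP(\text{forced false})$. By symmetry $c=m+2\gamma$.

Under $Q$ no positive child is forced false. So the root is free precisely if it carries no unit clause and no negative child is forced false. Hence $v=cwe^{-h-\gamma}$. Since $a=1$ when the root is forced true, we also have $cw=v+\gamma$. Thus \eqref{eqHard} holds, and $u=cw$.

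By L3, under $\sQ/v$ the subtrees of the free positive and free negative children form independent Poisson processes of intensities $\sQ$ and $\sP$. All other children are forced true, and they have the same intensity on both sides. Below, $\sum_\pm$ and $\prod_\pm$ range over the free positive or negative children. By the last part of L3, for non-negative or integrable $f=f(T,\sigma)$,
\begin{equation}\label{eqCampbell}
\sQ\Big(\sum\nolimits_+f_i\Big)=v\,\sQ(f),\qquad\sQ\Big(\sum\nolimits_-f_i\Big)=v\,\sP(f).
\end{equation}

\begin{lemma}\label{LemSub}
We have $v<1$, $\sQ(|C|)<\infty$ and $\sP(|C|)<\infty$.
\end{lemma}
\begin{proof}
For a free root $|C|=1+\sum_+|C_i|$. So $\sQ(|C|)=v+v\sQ(|C|)$. This is finite by L4, and $v>0$, so $v<1$. Let $s_r$ be the $\sP$-integral of the number of literals of $C$ at depth at most $r$. Passing from $T$ to $\bar T$ interchanges positive and negative children. Hence \eqref{eqDom} and \eqref{eqCampbell} give $s_{r+1}\leq\sQ(|C|)+v(1+s_r)$, and $(s_r)$ is bounded.
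\end{proof}

For a solution $\sigma$ of $T$, consider the solutions that agree with $\sigma$ at depth $r$ and beyond. Let $\alpha_r(T,\sigma)$ be the fraction of them that make the root true. Put $\bar C=C(T,\neg x)$. For a free root, Fact~\ref{FactCluster} shows that for all large $r$ and all $\sigma$,
\begin{equation}\label{eqBounds}
2^{-|C|}\leq\alpha_r\leq1-2^{-|\bar C|}.
\end{equation}
By L1 we have $a=\Erw_P[\alpha_r\mid T,a]$, so $a$ obeys the same bounds. Counting solutions on the tree gives
\begin{equation}\label{eqRec}
\frac{\alpha_{r+1}}{1-\alpha_{r+1}}=\frac{\prod_+\alpha_{r,i}}{\prod_-\alpha_{r,i}}.
\end{equation}
There is a second recursion of the same shape. Let
\[\tilde a=\Erw_P[a^\theta\mid T]^{1/\theta},\qquad\tilde b=\Erw_P[b^\theta\mid T]^{1/\theta}.\]
As measures on trees, $\sQ=\tilde a^\theta\sP$, and the image of $\sQ$ under $T\mapsto\bar T$ is $\tilde b^\theta\sP$. These two measures differ only in that the intensities $\sQ,\sP$ of the two Poisson processes are interchanged. Their likelihood ratio is therefore $\prod_+\tilde a_i^\theta/\prod_-\tilde a_i^\theta$. As $\theta\neq0$,
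\begin{equation}\label{eqRec2}
\frac{\tilde a}{\tilde b}=\frac{\prod_+\tilde a_i}{\prod_-\tilde a_i}.
\end{equation}

\begin{lemma}\label{LemLocality}
We have $a=\tilde a$ and $b=\tilde b$ almost everywhere under $\sP$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{PropCavity} for $\theta\leq1$]
Let $\lambda$ be the image of $\sP$ under $a$. By Lemma~\ref{LemLocality} and \eqref{eqRec2}, $a^\theta\lambda/v$ is the law of $D_+/(D_++D_-)$ tilted by $D_+^\theta$. This is \eqref{eqSoft}. Hence $(\lambda,\gamma)$ is a solution with $u=cw$.
\end{proof}

\subsection{Proof of Lemma \ref{LemLocality} for $\theta<0$}
Let $\alpha^+=\limsup_r\sup_\sigma\alpha_r$ and $\alpha^-=\liminf_r\inf_\sigma\alpha_r$. These are functions of $T$, and $\alpha^-\leq a\leq\alpha^+$. Put
\[X=\log\frac{\alpha^+}{\alpha^-},\qquad Y=\log\frac{1-\alpha^-}{1-\alpha^+}=X(\bar T).\]
By \eqref{eqBounds} we have $0\leq X\leq|C|$, and \eqref{eqRec} gives $X+Y\leq\sum_+X_i+\sum_-X_i$. Moreover $\sP\leq\sQ$ on trees, because $a^\theta\geq1$. So \eqref{eqCampbell} and symmetry give
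\[\sQ(X+Y)\leq v\big(\sQ(X)+\sP(X)\big)=v\big(\sQ(X)+\sP(Y)\big)\leq v\,\sQ(X+Y).\]
By Lemma~\ref{LemSub} the second expression is finite and $v<1$. Hence $X=0$, and $a$ is a function of $T$.\qed

\subsection{Proof of Lemma \ref{LemLocality} for $0<\theta\leq1$}
By L1, $(\alpha_r)$ is a backward martingale. Its limit $\alpha=\alpha(T,\sigma)$ satisfies
\[\Erw_P[\alpha\mid T,a]=a,\qquad P(\sigma\models x\mid T,a,\alpha)=\alpha.\]
Thus $\sQ(f)=\sP(a^{\theta-1}\alpha f)$ for functions $f$ of $(T,a,\alpha)$. Put
\[X=\log(\alpha/\tilde a),\qquad Y=\log((1-\alpha)/\tilde b).\]
Then $|X|\leq|C|$, and \eqref{eqRec} and \eqref{eqRec2} give $X-Y=\sum_+X_i-\sum_-X_i$. By Lemma~\ref{LemSub}, \eqref{eqCampbell} and symmetry, $X$ and $Y$ are integrable under both $\sP$ and $\sQ$, and $\sQ(X-Y)=v(\sQ(X)-\sP(Y))$. We rearrange this as
\begin{equation}\label{eqKey}
(1-v)\,\sP\big(a^{\theta-1}\alpha X\big)+(1-v)\,\sP(-Y)+\sP\big((1-a^{\theta-1}\alpha)Y\big)=0.
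\end{equation}
We claim that all three terms are non-negative.

Each integrand is convex in $\alpha$. For the third, write $1-a^{\theta-1}\alpha=(1-a^{\theta-1})+a^{\theta-1}(1-\alpha)$ and note that $a^{\theta-1}\geq1$. By Jensen's inequality given $(T,a)$, the three integrals are therefore at least
\begin{equation}\label{eqThree}
\sP\big(a^\theta\log(a/\tilde a)\big),\qquad\sP\big(-\log(b/\tilde b)\big),\qquad\sP\big((1-a^\theta)\log(b/\tilde b)\big).
\end{equation}
Now condition on $T$. The variables $(a/\tilde a)^\theta$ and $(b/\tilde b)^\theta$ have conditional mean one. So Jensen's inequality shows that the first two expressions in \eqref{eqThree} are non-negative, and that the second vanishes only if $b=\tilde b$.

For the third let $k(b)=(1-(1-b)^\theta)/b^\theta$. The numerator is convex and vanishes at zero, and $\theta\leq1$, so $k$ is non-decreasing. Hence
\[(1-a^\theta)\log(b/\tilde b)=k(b)\,b^\theta\log(b/\tilde b)\geq k(\tilde b)\,b^\theta\log(b/\tilde b),\]
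and the right side has non-negative conditional mean. This proves the claim.

Since $v<1$, equation \eqref{eqKey} forces $b=\tilde b$. By symmetry $a=\tilde a$.\qed

\subsection{The case $\theta>1$}\label{SecLarge}
Let $\Phi_0$ be obtained from $\Phi$ by deleting $x_n$ and its clauses. We have $Z(\Phi)\leq2Z(\Phi_0)$, with equality if $x_n$ is isolated. So the $\theta$-th moments of the two formulas differ by a bounded factor. Hence \eqref{eqStable} also holds for $\mu_0=\mu_{\Phi_0}$ under the law $\tP_0$ tilted by $Z(\Phi_0)^\theta$. Write $\Erw_l$ for the average over uniform literals.

\begin{lemma}\label{LemFactor}
Under $\tP_0$ we have $\max_\cA\Erw_l|\mu_0(\cA\wedge l)-\mu_0(\cA)\mu_0(l)|\to0$ in probability, where $\cA$ ranges over all sets of assignments.
\end{lemma}
\begin{proof}
Let $\nu$ be any distribution on assignments, and put $R(\nu)=\Erw_l\nu(l)^\theta$. By the inequalities of Jensen and H\"older,
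\[R(\nu)^j\leq\Erw_{\sigma\sim\nu}\big(\Erw_l[\nu(l)^{\theta-1}\one\{\sigma\models l\}]\big)^j
=\Erw\Big[\nu(l_1\wedge\dots\wedge l_j)\prod_i\nu(l_i)^{\theta-1}\Big]
\leq\big(\Erw\,\nu(l_1\wedge\dots\wedge l_j)^\theta\big)^{1/\theta}R(\nu)^{j-j/\theta}.\]
Thus $R(\nu)^j\leq\Erw\,\nu(l_1\wedge\dots\wedge l_j)^\theta$. Let $R_\eps$ be the maximum of $R(\mu_0(\,\cdot\mid\cA))$ over all $\cA$ with $\mu_0(\cA)\geq\eps$. By \eqref{eqStable}, $\eps^\theta\tE_0R_\eps^j\leq w^j+o(1)$ for every $j$. So $R_\eps\leq w+o(1)$ in probability. Since $R(\mu_0)\leq R_\eps$ has mean $w+o(1)$, it follows that $R(\mu_0)\to w$.

If $\eps\leq\mu_0(\cA)\leq1-\eps$, write $\mu_0$ as a mixture of $\mu_0(\,\cdot\mid\cA)$ and $\mu_0(\,\cdot\mid\cA^c)$. The strict convexity of $t\mapsto t^\theta$ on $[0,1]$ then gives $\Erw_l|\mu_0(l\mid\cA)-\mu_0(l)|\to0$, uniformly in $\cA$. All other $\cA$ contribute at most $\eps$.
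\end{proof}

Let $\cL_\pm$ be the conjunctions of the positive and the negative children of $x_n$. Let $\chi_+$ and $\chi_-$ indicate the absence of the unit clauses $\neg x_n$ and $x_n$. The law $\tP$ arises from $\tP_0$ by adding these independent Poisson data and tilting by the bounded weight
\[(Z(\Phi)/Z(\Phi_0))^\theta=\big(\chi_+\mu_0(\cL_+)+\chi_-\mu_0(\cL_-)\big)^\theta.\]
By Lemma~\ref{LemFactor}, $\mu_0(\cL_\pm)$ is asymptotically the product of the marginals of its literals. Moreover, on the old variables $\mu_\Phi$ is a mixture of the measures $\mu_0(\,\cdot\mid\cL_\pm)$. So the lemma also shows that the empirical laws $\pi_\Phi$ and $\pi_{\Phi_0}$ of the literal marginals asymptotically coincide under $\tP$.

Pass to a subsequence along which $\pi_{\Phi_0}$ converges in distribution under $\tP_0$ to a random measure $\pi$. For continuous $G$ and $f$, exchangeability gives $\tE[G(\pi_\Phi)(f(\mu_\Phi(x_n))-\pi_\Phi(f))]=0$. In the limit, with $D_\pm$ as in \eqref{eqBP},
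\[\Erw\Big[G(\pi)(\chi_+D_++\chi_-D_-)^\theta\Big(f\Big(\frac{\chi_+D_+}{\chi_+D_++\chi_-D_-}\Big)-\pi(f)\Big)\Big]=0.\]
Thus $\pi$ is almost surely a fixed point of the modified operator from Step 1. It is admissible, because $c\pi(a^\theta)\leq c/2<1$. So it corresponds to the unique solution, and $w=\Erw\,\pi(a^\theta)=u/c$.\qed

\section{Proof of Proposition \ref{PropBethe}}

Formally, the proposition follows because $\Xi$ is stationary at a solution. To justify this we need to know that the solution depends on the parameters in a Lipschitz manner. Fix $(c,\theta,h)$ with $\theta\notin\mathbb Z$ and $h>0$, so that $0<v<1$. Let $(\lambda',\gamma')$ be the solution at a nearby point $(c,\theta',h')$. We write $\Delta$ for the difference between primed and unprimed quantities and put $\delta=|\Delta\theta|+|\Delta h|$.

\begin{lemma}\label{LemLip}
The differences $\Delta\gamma,\Delta m,\Delta v$ are $O(\delta)$, and $\lambda'[F]=(1+O(\delta))\lambda[F]$ uniformly in $F\in\cK$.
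\end{lemma}
\begin{proof}
The differences tend to zero by Proposition~\ref{PropFix}. Interchanging the solutions if necessary, assume $\Delta\gamma\geq0$. We have $\Delta m=-2\Delta\gamma$. If $\Delta v\geq0$, Lemma~\ref{LemCompare}(b) gives $\Delta m\geq-O(\delta)$. If $\Delta v<0$ and $\theta<1$, it gives $\Delta u\leq O(\delta)$, while $\partial u/\partial\gamma>0$. If $\Delta v<0$ and $\theta>1$, we use that $\partial v/\partial\gamma>0$ by \eqref{eqUV}. In each case $\Delta\gamma=O(\delta)$. The rest follows from \eqref{eqUV} and Lemma~\ref{LemCompare}(b).
\end{proof}

\begin{lemma}\label{LemStat}
We have $\fB_{\theta'}(\lambda')-\fB_\theta(\lambda)=\fS_\theta(\lambda)\Delta\theta+\Delta m\log N+o(\delta)$.
\end{lemma}
\begin{proof}
The mean value theorem and the integrability bounds of Section~\ref{SecCompact} give $\fB_{\theta'}(\lambda')-\fB_\theta(\lambda')=(\fS_\theta(\lambda)+o(1))\Delta\theta$. It remains to expand $\fB_\theta$ along the segment from $\lambda$ to $\lambda'$.

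By \eqref{eqSoft}, $(m/N)\Erw(aD_++D_-)^\theta=\int(1-ba')^\theta\dd\lambda(a')$. Hence, by \eqref{eqPoisson}, the first derivative at $\lambda$ equals
\[\Delta m\log N+2\iint\big((1-ba')^\theta-(1-aa')^\theta\big)\dd\lambda(a')\dd(\lambda'-\lambda)(a).\]
The integral vanishes by symmetry. We finish by showing that the second derivative along the segment is $O(\delta^2)$.

For $\theta\notin\mathbb Z$ and $X,Y>0$ the Mellin--Barnes formula reads
\[(X+Y)^\theta=\sum_{0\leq k<\theta/2}\binom\theta k(X^kY^{\theta-k}+X^{\theta-k}Y^k)+\int_{\mathbb R}\frac{|\Gamma(-\theta/2+iy)|^2}{2\pi\Gamma(-\theta)}X^{\theta/2+iy}Y^{\theta/2-iy}\dd y.\]
Write the right side as $\int X^zY^{\theta-z}\dd\omega(z)$, where $\omega$ is a signed measure with exponential tails. For symmetric measures we may replace $1-aa'$ by $1-bb'=a+ba'$. So the two integrals in $\fB_\theta(\lambda)$ are
\[\int e^{\lambda(a^z)+\lambda(a^{\theta-z})-2m}\dd\omega(z)\qquad\text{and}\qquad\int\lambda(a^zb^{\theta-z})\lambda(a^{\theta-z})\dd\omega(z).\]
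It therefore suffices to prove that on the support of $\omega$,
\begin{equation}\label{eqMellin}
|(\lambda'-\lambda)(a^z)|+|(\lambda'-\lambda)(a^zb^{\theta-z})|=O\big(\delta(1+|z|^2)\big).
\end{equation}

Let $s=z/\theta$. Either $s\in\{0,1\}$, or $\operatorname{Re}s$ takes one of finitely many values in $(0,1)$. The two integrands in \eqref{eqMellin} are $G(a^\theta,b^\theta)$ for $G=A^sL(A,B)^{1-s}$ and $G=A^sB^{1-s}$. Put $f(t)=G(t,1)$, so that $f(t)=t^s(1+t^{1/\theta})^{\theta(1-s)}$ or $f(t)=t^s$. Direct differentiation shows that, for some fixed $\eta>0$, the ratio $|f''(t)|/(1+|z|^2)$ is $O(t^{\eta-2})$ on $(0,1]$ and $O(t^{-1-\eta})$ on $[1,\infty)$. Hence
\[G(A,B)=f'(\infty)A+f(0)B-\int_0^\infty\min(A,tB)f''(t)\dd t.\]
Since $\lambda[\min(A,tB)]\leq\min(1,t)$, Lemma~\ref{LemLip} yields $\lambda'[G]-\lambda[G]=O(\delta(1+|z|^2))$.

Finally, $\lambda'[G]$ is formed with the exponent $\theta'$. Replacing $\theta'$ by $\theta$ costs $O(\delta(1+|z|))$. Indeed, $L(a^{\theta'},b^{\theta'})=1+O(\delta)$, and differentiating the powers produces only logarithmic factors. For $\theta>0$ these are absorbed by positive powers of $a$ and $b$. For $\theta<0$ we have $\operatorname{Re}s=1/2$, so the resulting terms are dominated by a multiple of $a^{\theta'}+b^{\theta'}$. This proves \eqref{eqMellin}.
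\end{proof}

\begin{proof}[Proof of Proposition \ref{PropBethe}]
Insert Lemma~\ref{LemStat} into \eqref{eqXi}, and use \eqref{eqN} and $\Delta m=-2\Delta\gamma$. This gives
\[c\,\Delta\Xi=\fS_\theta(\lambda)\Delta\theta+2(1-u)\Delta\gamma-2\gamma\,\Delta v/v-2c\,\Delta h+o(\delta).\]
The second equation of \eqref{eqHard} gives $(1-u)\Delta\gamma-\gamma\Delta v/v=u\Delta h+o(\delta)$. Both derivatives follow.

As $h\to\infty$, \eqref{eqHard} and \eqref{eqApriori} give $m,v=O(e^{-h})$, $\gamma=c/2+O(e^{-h})$ and $\log v=\log(c/2)-h-c/2+o(1)$. Moreover $\fB_\theta(\lambda)\to0$, by \eqref{eqN} and because the double integral is at most $m\max(m,v)$. Substituting into \eqref{eqXi} gives $\Xi+h\to\log2-c/4$.
\end{proof}

\section{Proof of Proposition \ref{PropLimit}}

The functions $g_n$ are Lipschitz in $\theta$ with constant $\log2$, and $\Xi$ is continuous. So we may assume that $\theta\notin\mathbb Z$.

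\subsection{Positive $h$}
Let $g$ be a subsequential limit. By Propositions \ref{PropCavity} and \ref{PropBethe}, $g-\Xi$ is constant on $(0,\infty)$. To find the constant, note that
\[\Erw Z(\PHI^h)=\exp\big(n(\log2-h-c/4+o(1))\big).\]
Formulas in which more than $\eps n$ variables carry no unit clause contribute at most a fraction $2^ne^{-\eps hn}$ of this expectation. Since $Z^\theta\leq2^{|\theta-1|n}Z$, for large $h$ their contribution to $\Erw Z^\theta$ is $o(\Erw Z)$. All other formulas have $Z\leq2^{\eps n}$, so $Z^\theta$ and $Z$ differ by a factor of at most $2^{|\theta-1|\eps n}$. Hence $g(h)+h\to\log2-c/4$ as $h\to\infty$, and the constant is zero. Thus $g_n\to\Xi$ locally uniformly on $h>0$, for every sequence $p$ with $2np\to c$.

\subsection{The limit $h\to0$}
With probability $e^{-2hn}$ the formula $\PHI^h$ has no unit clauses. So $g_n(0)\leq g_n(h)+2h$, and letting $h\to0$ gives $\limsup_ng_n(0)\leq\Xi(c,\theta,0)$.

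For the converse we simulate unit clauses. Let $k=\lfloor\eps n\rfloor$. Consider the event that the clauses of $\PHI^0$ on the variables $x_1,\dots,x_k$ are exactly $x_1\vee x_2$ together with a cycle of implications through $x_1,\dots,x_k$ in some order. Its probability is
\[(k-1)!\,p^{k+1}e^{-2k(k-1)p}=\exp\big(-O(\eps\log(1/\eps))n\big).\]
On this event $x_1,\dots,x_k$ must all be true. Each clause $x_i\vee l$ with $i\leq k$ is then satisfied, and each clause $\neg x_i\vee l$ acts as the unit clause $l$. What remains is our model on $n-k$ variables, with $2(n-k)p\to(1-\eps)c$ and with unit clauses at rate $kp\to\eps c/2$. Therefore
\[\liminf_{n\to\infty}g_n(0)\geq(1-\eps)\,\Xi\big((1-\eps)c,\theta,\eps c/2\big)-O(\eps\log(1/\eps)).\]
Letting $\eps\to0$ and using the continuity of $\Xi$ completes the proof.\qed

\end{document}
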